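\documentclass[a4paper,10pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\fe}{f_\eps}
\newcommand{\be}{b_\eps}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\rom}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\iTo}{\int_0^T\!\!\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\dive}{\nabla\!\cdot}
\newcommand{\wto}{\rightharpoonup}

\title{Generalized solutions to a parabolic-elliptic Keller--Segel system with singular sensitivity by linear approximation}
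\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We give a short proof of Black's theorem that the Neumann problem for
\[
u_t=\Delta u-\chi\dive\Big(\frac uv\nabla v\Big),\qquad 0=\Delta v-v+u
\]
in a smoothly bounded domain $\Omega\subset\R^n$, $n\ge2$, has a global, mass-conserving generalized solution if $0<\chi<\frac n{n-2}$. Our a priori estimates for $u$ need nothing from the second equation except $v>0$ and $\Delta v\le v$. We can therefore delay the signal production, which makes the approximate problems linear. A single relative entropy estimate then gives both compactness and positivity. The proof applies to all nontrivial nonnegative initial data in $L^1(\Omega)$.
\end{abstract}

\section{Introduction}

In the chemotaxis models going back to Keller and Segel \cite{KS}, cells with density $u$ diffuse and drift up the gradient of a signal $v$ which they produce themselves. If the cells respond to relative changes of the signal, and if the signal equilibrates quickly, one is led to
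\begin{equation}\label{KS}
\begin{cases}
u_t=\Delta u-\chi\dive\big(\frac uv\nabla v\big), & x\in\Omega,\ t>0,\\
0=\Delta v-v+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\rom,\ t>0,\\
u(x,0)=u_0(x), & x\in\Omega,
\end{cases}
\end{equation}
with a parameter $\chi>0$.

What is known about \eqref{KS} depends on the size of $\chi$. Classical solutions are global and bounded if $\chi<\frac2n$ (\cite{FWY}; see \cite{Kurt} for a later refinement), and for every $\chi>0$ if $n=2$ (\cite{FS}). If $n\ge3$ and $\chi>\frac{2n}{n-2}$, some radial solutions blow up in finite time (\cite{NS}). For the fully parabolic system, Lankeit and Winkler \cite{LW} introduced generalized solutions, defined by a supersolution property together with an upper bound on the mass. Black \cite{Black} adapted this approach to \eqref{KS} and proved global solvability for $\chi<\frac n{n-2}$. Two later works revisit the fully parabolic case. Fuest \cite{Fuest} shortens the existence proof, for a modified solution concept, by means of a strong convergence theorem for weighted gradients. Zhigun \cite{Zhigun} admits all $\chi>0$ for a.e.\ positive data, but allows an additional measure in the signal equation.

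\medskip
\noindent\textbf{Main results.} This paper gives a simpler proof of \cite[Theorem 1.1]{Black}. That theorem is stated for continuous initial data, whereas we only need
\begin{equation}\label{init}
u_0\in L^1(\Omega),\qquad u_0\ge0\ \text{a.e.\ in }\Omega,\qquad m:=\io u_0>0.
\end{equation}
As usual, $\frac n{n-2}:=\infty$ if $n=2$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be a smoothly bounded domain, let $0<\chi<\frac n{n-2}$, and assume \eqref{init}. Then \eqref{KS} has a global generalized solution $(u,v)$ according to Definition \ref{def}, and
\begin{equation}\label{mass}
\io u(\cdot,t)=\io u_0\qquad\text{for a.e.\ }t>0.
\end{equation}
\end{theorem}

From \cite{Black} we keep the solution concept, the computation for $u^p$ on which that concept is based, and the elementary bound $\io|\nabla\ln v|^2\le|\Omega|$. Both computations are carried out below, and no lemma of \cite{Black} or \cite{LW} is assumed. The remaining steps change as follows.

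\begin{itemize}
\item \emph{Equi-integrability.} In \cite[Lemma 4.3]{Black} this is deduced from a bound for $\iint u^{p+1}/v$ and elliptic $L^q$ estimates for $v$, so the source in the second equation has to be $u$ itself. We observe that the bound for $\nabla u^{p/2}$ and mass conservation already suffice, in exactly the same range of $\chi$. That bound holds for any nonnegative source.

\item \emph{Approximation.} We may therefore use the source $u(\cdot,t-\eps)$ and leave the first equation unchanged. The approximate solutions then come from linear equations. No fixed point argument, extensibility criterion or Moser iteration is needed, and the identity for $u^p$ contains no truncation terms.

\item \emph{Positivity and compactness.} As in \cite{LW} and \cite{Black}, positivity is read off from a bound for $\ln u$ in $W^{1,2}(\Omega)$. In \cite[Lemmas 5.1--5.4]{Black} that bound rests on a short-time $L^\infty$ estimate, a uniform lower bound for $v$, a logarithmic Poincar\'e inequality and a Riccati comparison. We replace these by one computation comparing $u$ with a solution of the heat equation. The same bound also yields pointwise convergence.
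\end{itemize}

The individual devices are known from other contexts. Interpolating between the mass and a weighted gradient bound is the method of Boccardo and Gallou\"et \cite{BG} (see also \cite[Section 2]{Fuest}). Retarded approximations go back to Tonelli and were used for the Navier--Stokes equations in \cite{CKN}. The relative entropy computation is a case of the estimate for Fokker--Planck equations with different drifts in \cite{BRS}, and weighted integrals of $\ln u$ were used to obtain lower bounds by Nash \cite{Nash}.

\section{Generalized solution concept}

For $p\in(0,1)$ we abbreviate
\begin{equation}\label{D}
D(a,c):=\frac{4(1-p)(1-p\chi)}{p}\,|a|^2+4(1-p)\chi\Big|a-\frac c2\Big|^2,\qquad a,c\in\R^n.
\end{equation}
This quadratic form is positive definite if $p\chi<1$. With this notation, \cite[Definition 2.1]{Black} reads as follows.

\begin{definition}\label{def}
A global generalized solution of \eqref{KS} is a pair of functions
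\[
u\in L^1_{loc}(\bom\times[0,\infty)),\qquad v\in L^1_{loc}([0,\infty);W^{1,1}(\Omega)),
\]
both positive a.e.\ in $\Omega\times(0,\infty)$, with the following properties for some $p\in(0,1)$.
\begin{enumerate}
\item[(i)] $\nabla u^{\frac p2}$ and $u^{\frac p2}\frac{\nabla v}v$ belong to $L^2_{loc}(\bom\times[0,\infty))$, and $\frac{u^{p+1}}v$ belongs to $L^1_{loc}(\bom\times[0,\infty))$.
\item[(ii)] For all nonnegative $\varphi\in C_0^\infty(\bom\times[0,\infty))$ with $\partial_\nu\varphi=0$ on $\rom\times(0,\infty)$,
\begin{align}\label{uineq}
-\iio u^p\varphi_t-\io u_0^p\varphi(\cdot,0)
&\ge\iio D\Big(\nabla u^{\frac p2},u^{\frac p2}\frac{\nabla v}v\Big)\varphi
+(1-p)\chi\iio\Big(\frac{u^{p+1}}v-u^p\Big)\varphi\nonumber\\
&\quad+\iio u^p\Delta\varphi-(1-2p)\chi\iio u^p\frac{\nabla v}v\cdot\nabla\varphi.
\end{align}
\item[(iii)] For all $\psi\in C_0^\infty(\bom\times[0,\infty))$,
\begin{equation}\label{veq}
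\iio\nabla v\cdot\nabla\psi+\iio v\psi=\iio u\psi.
\end{equation}
\item[(iv)] $\io u(\cdot,t)\le\io u_0$ for a.e.\ $t>0$.
\item[(v)] The trace of $u^{\frac p2}$ is positive a.e.\ on $\rom\times(0,\infty)$.
\end{enumerate}
\end{definition}

In the arXiv version of \cite{Black}, the first integral in \eqref{veq} is misprinted with a minus sign. The identity above is the weak form of $0=\Delta v-v+u$. Sufficiently smooth generalized solutions are classical by \cite[Lemma 2.1]{Black}, but we do not use this fact.

\section{Approximate solutions and basic properties}

From now on the hypotheses of Theorem \ref{main} are in force. For $\eps\in(0,1)$ we consider the delayed problem
\begin{equation}\label{KSe}
\begin{cases}
u_{\eps t}=\Delta\ue-\chi\dive\big(\frac{\ue}{\ve}\nabla\ve\big), & x\in\Omega,\ t>0,\\
0=\Delta\ve-\ve+\ue(x,t-\eps), & x\in\Omega,\ t\ge0,\\
\partial_\nu\ue=\partial_\nu\ve=0, & x\in\rom,\ t\ge0,\\
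\ue(x,t)=(e^{\eps\Delta}u_0)(x), & x\in\Omega,\ t\in[-\eps,0],
\end{cases}
\end{equation}
where $(e^{t\Delta})_{t\ge0}$ is the Neumann heat semigroup. Throughout, we write
\[
\fe(x,t):=\ue(x,t-\eps),\qquad \be:=\frac{\nabla\ve}{\ve},\qquad Q_T:=\Omega\times(0,T).
\]

\subsection{Global solvability by linear theory}

We use three standard facts about linear Neumann problems.
\begin{enumerate}
\item[(L1)] The semigroup $e^{t\Delta}$ is strongly continuous on $L^1(\Omega)$ and preserves order, constants and integrals. If $0\le g\in L^1(\Omega)$ and $g\not\equiv0$, then $e^{t\Delta}g$ is a smooth, strictly positive solution of the Neumann heat equation on $\bom\times(0,\infty)$.

\item[(L2)] The Neumann resolvent $G:=(1-\Delta)^{-1}$ is bounded from $C^{1/2}(\bom)$ to $C^{2+1/2}(\bom)$ (\cite[Section 6.7]{GT}), and $Gg\ge\min g$ by the maximum principle. It extends to a bounded operator from $L^1(\Omega)$ to $W^{1,1}(\Omega)$ (\cite{BS}).

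\item[(L3)] Let the vector field $B$ and the function $h$ be H\"older continuous on $\bom\times[0,T]$, and let $g\in C^\infty(\bom)$ be positive with $\partial_\nu g=0$. Then the problem $y_t=\Delta y+B\cdot\nabla y+hy$, $\partial_\nu y=0$, $y(\cdot,0)=g$ has a unique solution $y\in C^{2,1}(\bom\times[0,T])$ (\cite[Theorem IV.5.3]{LSU}), and $y\ge e^{-\|h\|_\infty t}\min g>0$ by comparison.
\end{enumerate}

\begin{lemma}\label{lem:ex}
For each $\eps\in(0,1)$, problem \eqref{KSe} has a classical solution with strictly positive components $\ue\in C^{2,1}(\bom\times[0,\infty))$ and $\ve\in C^{2,0}(\bom\times[0,\infty))$.
\end{lemma}

\begin{proof}
Suppose that for some integer $k\ge0$ the function $\ue$ has been constructed on $\bom\times[-\eps,k\eps]$ and is positive and Lipschitz continuous there. By (L1) this is so for $k=0$. Put $T:=(k+1)\eps$. Then $\fe$ is already known on $\bom\times[0,T]$, where it is positive and Lipschitz continuous. In particular, $\fe\in C^{1/2}([0,T];C^{1/2}(\bom))$.

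By (L2), $\ve:=G\fe$ is positive and lies in $C^{1/2}([0,T];C^{2+1/2}(\bom))$. Hence $B:=-\chi\be$ and $h:=-\chi\dive\be$ are H\"older continuous on $\bom\times[0,T]$. Now (L3) with $g=e^{\eps\Delta}u_0$ gives a positive solution of the first equation in $C^{2,1}(\bom\times[0,T])$. It is Lipschitz continuous, and by uniqueness it agrees with $\ue$ for $t\in[0,k\eps]$. The claim follows by induction.
\end{proof}

\subsection{First estimates}

The second equation enters the a priori estimates only through the identity \eqref{divb} below and the sign of $\fe$.

\begin{lemma}\label{lem:basic}
For all $\eps\in(0,1)$ and $t\ge0$ we have
\begin{equation}\label{divb}
\dive\be+|\be|^2+\frac{\fe}{\ve}=1\quad\text{in }\Omega
\end{equation}
as well as
\begin{equation}\label{basic}
\io|\be(\cdot,t)|^2\le|\Omega|\qquad\text{and}\qquad\io\ue(\cdot,t)=m.
\end{equation}
\end{lemma}

\begin{proof}
Dividing the second equation in \eqref{KSe} by $\ve$ gives \eqref{divb}. Since $\be\cdot\nu=\partial_\nu\ue=0$ on $\rom$, we obtain \eqref{basic} by integrating \eqref{divb} and the first equation over $\Omega$.
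\end{proof}

\section{Construction of limit functions}

Since $\chi<\frac n{n-2}$, we can fix $p\in(0,1)$ and $q\in(1,\infty)$ such that
\begin{equation}\label{pq}
\chi<\frac1p<q<\frac n{n-2}.
\end{equation}
The three inequalities ensure, in this order, that $D$ is positive definite, that $r:=1+p-\frac1q>1$, and that $W^{1,2}(\Omega)\hookrightarrow L^{2q}(\Omega)$. We set
\[
a_\eps:=\nabla\ue^{\frac p2}\qquad\text{and}\qquad c_\eps:=\ue^{\frac p2}\be.
\]

\subsection{Equi-integrability}

We begin with the counterpart of \cite[Lemma 4.1]{Black}. As the first equation has not been modified, it is an exact pointwise identity.

\begin{lemma}\label{lem:id}
For all $\eps\in(0,1)$ we have, in $\Omega\times(0,\infty)$,
\begin{equation}\label{id}
\partial_t\ue^p=D(a_\eps,c_\eps)+(1-p)\chi\Big(\frac{\ue^p\fe}{\ve}-\ue^p\Big)+\Delta\ue^p+(1-2p)\chi\dive(\ue^p\be).
\end{equation}
\end{lemma}

\begin{proof}
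Note that $\nabla\ue^p\cdot\be=2a_\eps\cdot c_\eps$. Multiplying the first equation in \eqref{KSe} by $p\ue^{p-1}$, and \eqref{divb} by $\ue^p$, we thus get
\begin{align*}
\partial_t\ue^p&=\Delta\ue^p-p\chi\dive(\ue^p\be)+\frac{4(1-p)}p|a_\eps|^2-2(1-p)\chi\,a_\eps\cdot c_\eps,\\
0&=\dive(\ue^p\be)-2a_\eps\cdot c_\eps+|c_\eps|^2+\frac{\ue^p\fe}{\ve}-\ue^p.
\end{align*}
Add $(1-p)\chi$ times the second line to the first. This gives \eqref{id}, because expanding \eqref{D} shows that $D(a,c)=\frac{4(1-p)}p|a|^2+(1-p)\chi\big(|c|^2-4a\cdot c\big)$.
\end{proof}

Integrating \eqref{id} gives a gradient bound, which together with mass conservation excludes concentration.

\begin{lemma}\label{lem:bounds}
For each $T>0$ there is $C(T)>0$ such that for all $\eps\in(0,1)$,
\begin{equation}\label{bounds}
\iTo\Big(|a_\eps|^2+|c_\eps|^2+\frac{\ue^p\fe}{\ve}\Big)\le C(T)
\end{equation}
and
\begin{equation}\label{Lr}
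\iTo\ue^r\le C(T).
\end{equation}
\end{lemma}

\begin{proof}
The last two terms in \eqref{id} have integral zero over $\Omega$, and $\io\ue^p\le m+|\Omega|$ by \eqref{basic}. Therefore
\[
\iTo D(a_\eps,c_\eps)+(1-p)\chi\iTo\frac{\ue^p\fe}{\ve}\le(1+\chi T)(m+|\Omega|).
\]
Since $D$ is positive definite, \eqref{bounds} follows. By the H\"older and Sobolev inequalities,
\[
\io\ue^r=\io\ue^p\,\ue^{1-\frac1q}\le m^{1-\frac1q}\big\|\ue^{\frac p2}\big\|_{L^{2q}(\Omega)}^2\le C_1\Big(\io|a_\eps|^2+m+|\Omega|\Big)\qquad\text{for all }t>0,
\]
with $C_1$ independent of $\eps$ and $t$. Integrating in time and using \eqref{bounds}, we obtain \eqref{Lr}.
\end{proof}

\subsection{Space and time regularity of \texorpdfstring{$\ln\ue$}{ln u}}

The quantity $\io\ln u_0$ may equal $-\infty$. We therefore compare $\ue$ with a solution of the heat equation that starts below it, and use that solution as a weight.

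\begin{lemma}\label{lem:log}
Let $0<\tau<T$ and $w_\eps:=\ln\ue$. Then $(w_\eps)_{\eps\in(0,1)}$ is bounded in $L^2((\tau,T);W^{1,2}(\Omega))$, and $(\partial_tw_\eps)_{\eps\in(0,1)}$ is bounded in $L^1\big((\tau,T);(C^1(\bom))^*\big)$.
\end{lemma}

\begin{proof}
Suppressing the dependence on $\eps$ in the notation, we let
\[
\rho(\cdot,t):=e^{(t+\eps)\Delta}\min\{u_0,1\}\qquad\text{and}\qquad z:=\ln\frac{\ue}\rho .
\]
By (L1) we have $0<\rho\le1$, $\io\rho_t=0$ and $z(\cdot,0)\ge0$. Since $\nabla\frac\rho{\ue}=-\frac\rho{\ue}\nabla z$, integration by parts, Young's inequality and \eqref{basic} yield
\begin{align*}
\frac{d}{dt}\io\rho z&=\io z\Delta\rho+\io\frac\rho{\ue}\,u_{\eps t}
=-\io\nabla z\cdot\nabla\rho+\io\rho\nabla z\cdot(\nabla w_\eps-\chi\be)\\
&=\io\rho|\nabla z|^2-\chi\io\rho\nabla z\cdot\be
\ \ge\ \frac12\io\rho|\nabla z|^2-\frac{\chi^2|\Omega|}2 .
\end{align*}
Moreover, $|z|+z\le2e^z$ implies $\io\rho|z|\le2m-\io\rho z$. Hence an integration in time gives
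\begin{equation}\label{entropy}
\io(\rho|z|)(\cdot,t)+\frac12\int_0^t\!\!\io\rho|\nabla z|^2\le2m+\frac{\chi^2|\Omega|}2\,t\qquad\text{for all }t>0.
\end{equation}
On $\bom\times[\tau,T]$, the function $\rho$ is a time translate of one fixed function which is smooth and positive on $\bom\times[\tau,T+1]$. So $\frac1\rho$, $\ln\rho$ and $\nabla\ln\rho$ are bounded there, uniformly in $\eps$. The first claim now follows from \eqref{entropy}, the identity $w_\eps=z+\ln\rho$ and the Poincar\'e inequality $\|z\|_{W^{1,2}(\Omega)}\le C(\|\nabla z\|_{L^2(\Omega)}+\|z\|_{L^1(\Omega)})$.

Next, let $F_\eps:=\nabla w_\eps-\chi\be$. By the first claim and \eqref{basic}, these fields are bounded in $L^2(\Omega\times(\tau,T))$. The first equation in \eqref{KSe} reads $\partial_tw_\eps=\dive F_\eps+\nabla w_\eps\cdot F_\eps$, and $F_\eps\cdot\nu=0$ on $\rom$. Thus
\[
\Big|\io\partial_tw_\eps\,\psi\Big|\le\|\psi\|_{C^1(\bom)}\io\big(1+|\nabla w_\eps|\big)|F_\eps|\qquad\text{for all }\psi\in C^1(\bom),
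\]
and the second claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Convergence properties}

We use the Aubin--Lions lemma in the following form (\cite[Corollary 4]{Simon}). Let $X\hookrightarrow Y\hookrightarrow Z$ be Banach spaces, the first embedding being compact. Then a bounded family in $L^2((\tau,T);X)$ whose time derivatives are bounded in $L^1((\tau,T);Z)$ is relatively compact in $L^2((\tau,T);Y)$.

\begin{lemma}\label{lem:conv}
There are a sequence $\eps_j\searrow0$ and functions $u$ and $v$, positive a.e.\ in $\Omega\times(0,\infty)$, such that \eqref{mass} holds, $\ln u\in L^2_{loc}((0,\infty);W^{1,2}(\Omega))$, $\frac{u^{p+1}}v\in L^1_{loc}(\bom\times[0,\infty))$, and for every $T>0$, as $\eps=\eps_j\searrow0$,
\begin{align}
\ue\to u\quad\text{and}\quad\fe&\to u&&\text{in }L^1(Q_T),\label{c1}\\
\ve&\to v&&\text{in }L^1((0,T);W^{1,1}(\Omega)),\label{c2}\\
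\frac{\ue^p\fe}{\ve}&\to\frac{u^{p+1}}v&&\text{a.e.\ in }Q_T,\label{c3}\\
\ue^{\frac p2}\to u^{\frac p2},\quad a_\eps\wto\nabla u^{\frac p2}\quad\text{and}\quad c_\eps&\wto u^{\frac p2}\frac{\nabla v}v&&\text{in }L^2(Q_T).\label{c4}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:log}, the Aubin--Lions lemma applies to $(w_\eps)$ with $X=W^{1,2}(\Omega)$, $Y=L^2(\Omega)$ and $Z=(C^1(\bom))^*$. Together with weak compactness and a diagonal argument, it gives $\eps_j\searrow0$ and $w\in L^2_{loc}((0,\infty);W^{1,2}(\Omega))$ such that $w_{\eps_j}\to w$ a.e.\ in $\Omega\times(0,\infty)$. All limits below are taken along this sequence.

Thus $\ue\to u:=e^w>0$ a.e. Since $r>1$, \eqref{Lr} and Vitali's theorem show that $\ue\to u$ in $L^1(Q_T)$, and \eqref{mass} follows from \eqref{basic}. For $\eps<T$ we then have
\[
\|\fe-u\|_{L^1(Q_T)}\le2m\eps+\|\ue-u\|_{L^1(Q_T)}+\int_\eps^T\|u(\cdot,t-\eps)-u(\cdot,t)\|_{L^1(\Omega)}\,dt,
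\]
which tends to zero because translations are continuous in $L^1$. This proves \eqref{c1}. By (L2), it implies \eqref{c2} with $v:=Gu$.

After passing to a subsequence, $\fe$, $\ve$ and $\nabla\ve$ also converge a.e.\ in $\Omega\times(0,\infty)$. In particular $v\ge0$. Since $u>0$ a.e., \eqref{c3} holds with the limit understood as $+\infty$ where $v=0$. By \eqref{bounds} and Fatou's lemma this limit is integrable over $Q_T$. Hence $v>0$ a.e.\ and $\frac{u^{p+1}}v\in L^1(Q_T)$.

Finally, $|\ue^{p/2}-u^{p/2}|^2\le|\ue-u|^p$, so \eqref{c1} gives the strong convergence in \eqref{c4}. Consequently $a_\eps\to\nabla u^{p/2}$ in the sense of distributions, while $c_\eps\to u^{p/2}\frac{\nabla v}v$ a.e. Both sequences are bounded in $L^2(Q_T)$ by \eqref{bounds}. Therefore both limits belong to $L^2(Q_T)$ and are attained weakly in that space.
\end{proof}

\section{Proof of Theorem \ref{main}}

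It remains to pass to the limit in the two equations and to check positivity on the boundary.

\begin{proof}[Proof of Theorem \ref{main}]
Let $p$ be as in \eqref{pq}, and take $(u,v)$ and $(\eps_j)$ from Lemma \ref{lem:conv}. That lemma provides the regularity and the a.e.\ positivity required in Definition \ref{def}, as well as (i). It also gives \eqref{mass} and hence (iv). The identity \eqref{veq} holds with $(\fe,\ve)$ in place of $(u,v)$, so (iii) follows from \eqref{c1} and \eqref{c2}.

For (v), note that for a.e.\ $t>0$ both $w:=\ln u(\cdot,t)$ and $u^{p/2}(\cdot,t)$ belong to $W^{1,2}(\Omega)$. We have $u^{p/2}(\cdot,t)\ge H(w)$, where $H(s):=\min\{e^{ps/2},1\}$ is positive and Lipschitz continuous on $\R$. The trace operator preserves order and commutes with Lipschitz functions. Since $\operatorname{tr}w\in L^2(\rom)$ is finite a.e., we conclude that
\[
\operatorname{tr}u^{\frac p2}(\cdot,t)\ge H(\operatorname{tr}w)>0\qquad\text{a.e.\ on }\rom.
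\]

For (ii), let $\varphi$ be an admissible test function, and choose $T$ so that $\varphi$ vanishes for $t\ge T$. We multiply \eqref{id} by $\varphi$ and integrate by parts, using $\partial_\nu\ue^p=\be\cdot\nu=\partial_\nu\varphi=0$ on $\rom$. This gives
\begin{align*}
\iTo D(a_\eps,c_\eps)\varphi+(1-p)\chi\iTo\frac{\ue^p\fe}{\ve}\varphi
&=-\iTo\ue^p\big(\varphi_t+\Delta\varphi-(1-p)\chi\varphi\big)-\io(e^{\eps\Delta}u_0)^p\varphi(\cdot,0)\\
&\quad+(1-2p)\chi\iTo\ue^{\frac p2}c_\eps\cdot\nabla\varphi.
\end{align*}
Let $\eps=\eps_j\searrow0$. By \eqref{c4} we have $\ue^p\to u^p$ and $\ue^{p/2}c_\eps\wto u^p\frac{\nabla v}v$ in $L^1(Q_T)$, and by (L1) we have $(e^{\eps\Delta}u_0)^p\to u_0^p$ in $L^1(\Omega)$. So each integral on the right converges to its counterpart for $(u,v)$.

On the left, the functional $(a,c)\mapsto\iTo D(a,c)\varphi$ is convex and continuous on $L^2(Q_T;\R^{2n})$, hence weakly lower semicontinuous. To the second integral we apply \eqref{c3} and Fatou's lemma. The lower limit of the left-hand side is therefore at least
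\[
\iTo D\Big(\nabla u^{\frac p2},u^{\frac p2}\frac{\nabla v}v\Big)\varphi+(1-p)\chi\iTo\frac{u^{p+1}}v\varphi.
\]
Rearranging the resulting inequality gives \eqref{uineq}.
\end{proof}

\end{document}
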